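# A one-page proof of the logarithmic approximation for configurable machine scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Casey, Rajaraman, Stalfa and Tan is an $O(\log(cnk))$-approximation for scheduling $n$ splittable jobs on configurable machines, with $k$ block types and at most $c$ blocks per machine. We give a short, self-contained proof of the stronger bound $4H_n\le 4(1+\ln n)$. The algorithm is a single greedy loop with at most $n$ rounds, and it uses no linear programming. An appendix gives short proofs of stronger forms of their two theorems on special cases.

## 1. The problem and the result

An instance of *configurable machine scheduling* (CMS) has $n$ jobs, $k$ block types and a set $C$ of *configurations*. Each configuration is a multiset of at most $c$ blocks. Job $j$ has a demand $d_j>0$, and a block of type $i$ supplies $f_j(i)\ge 0$ units of it. These numbers are rationals written in binary.

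A *machine* $\mu$ is a configuration together with an assignment of each of its blocks $b$ to a job $\mu(b)$. A *schedule* is a list of machines with multiplicities. It is feasible if every job receives at least its demand. Let $\mathrm{OPT}$ be the least number of machines in a feasible schedule. We assume that a feasible schedule exists, that is, every job has positive value for some block of some configuration. Write $H_n=1+\frac12+\dots+\frac1n$.

**Previous results.** Casey, Rajaraman, Stalfa and Tan [1] introduced CMS. Their main theorem (Theorem 1) gives an $O(\log(cnk))$-approximation, in time polynomial in the input length and $c$. They also show logarithmic hardness. I know of no better bound or simpler proof in the literature. Numbering and descriptions of proofs below refer to the December 2023 arXiv version of [1].

Their proof solves a linear program and splits the solution into integral and fractional parts. The integral part is passed to an external multiset multicover algorithm. The fractional part is pruned by two thresholds, rescaled, and scheduled by a second greedy algorithm with its own analysis. Both schedules are then doubled.

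**Theorem 1.** *A deterministic polynomial-time algorithm finds a feasible schedule with at most $4H_n\cdot\mathrm{OPT}$ machines. After reading the input, it uses $O(n^2c|C|)$ arithmetic operations.*

**What is new.** Theorem 1 implies the main theorem of [1] and removes $c$ and $k$ from the ratio. Of the original construction, only the greedy rule for filling one machine remains, and we prove its guarantee below. The simplification comes from how machines are scored. We count the fraction of each unfinished job's *original* demand that the machine supplies, capped at 1. This score does not change until a job finishes, which gives both the running time and the ratio.

**Credit for the ingredients.** The rule for filling one machine is the greedy algorithm for submodular welfare [2, 3], also used in [1, Lemma 4]. The harmonic sum is the classical set cover argument [4]. For greedy integer covering see [5, 6], and for logarithmic bounds on explicitly listed covering programs see [7]. Dropping satisfied constraints is familiar from covering algorithms such as [8]. A heuristic in [9] measures progress as a fraction of demand. Repeated welfare maximization gives a logarithmic ratio for a different scheduling problem in [10]. The proof invokes none of these results.

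## 2. Proof of Theorem 1

For a block $b$ of type $i$, put $w_j(b)=f_j(i)/d_j$. Define the *share* of job $j$ on machine $\mu$, and the total share of a set $U$ of jobs, by

$$p_j(\mu)=\min\Big\{1,\sum_{b:\,\mu(b)=j}w_j(b)\Big\},\qquad p_U(\mu)=\sum_{j\in U}p_j(\mu).$$

A schedule satisfies job $j$ exactly when the shares of $j$, summed over all its machines, reach 1. Indeed, if one machine alone satisfies $j$, both conditions hold. Otherwise the cap has no effect.

**Lemma 2.** *Given a nonempty set $U$ of jobs, one can find a machine $\mu$ with*

$$p_U(\mu)\ge \frac{|U|}{2\,\mathrm{OPT}}$$

*in $O(nc|C|)$ arithmetic operations.*

*Proof.* Fill each configuration as follows. Start with $r_j=1$ for all $j\in U$. Give each block $b$ in turn to a job $j\in U$ maximizing $\min\{w_j(b),r_j\}$. Call this maximum $g_b$, and subtract it from $r_j$. Among the resulting $|C|$ machines, return one with the largest $p_U$.

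In an optimal schedule the values $p_U$ sum to at least $|U|$. So some machine $\nu$ has $p_U(\nu)\ge |U|/\mathrm{OPT}$. Let $\mu$ be the greedy filling of the configuration of $\nu$. It suffices to show that $p_U(\nu)\le 2p_U(\mu)$.

During this filling, $r_j$ decreases from $1$ to $1-p_j(\mu)$. Hence $\sum_b g_b=p_U(\mu)$, and $g_b\ge\min\{w_j(b),\,1-p_j(\mu)\}$ for every block $b$ and every $j\in U$. It follows that

$$p_j(\nu)\le p_j(\mu)+\sum_{b:\,\nu(b)=j}g_b\qquad(j\in U).$$

Indeed, if some $g_b$ in the sum is at least $1-p_j(\mu)$, the right side is at least 1. Otherwise each $g_b$ in the sum is at least $w_j(b)$, so the sum alone is at least $p_j(\nu)$. Summing over $j\in U$ gives $p_U(\nu)\le 2p_U(\mu)$. ∎

**The algorithm.** Start with $s_j=0$ for every job. While the set $U=\{j:s_j<1\}$ of unfinished jobs is nonempty, perform the following round.

1. Find the machine $\mu$ of Lemma 2 for $U$.
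2. Add just enough copies of $\mu$ to finish some job, namely
$$t=\min\big\{\lceil (1-s_j)/p_j(\mu)\rceil : j\in U,\ p_j(\mu)>0\big\}.$$
3. Increase $s_j$ by $t\,p_j(\mu)$ for every $j\in U$.

**Feasibility and running time.** The number $t$ is defined because $p_U(\mu)>0$. Every round finishes a job, so there are at most $n$ rounds. At the end every $s_j\ge1$, so the schedule is feasible.

All numbers have polynomial length. After scaling each job's data to integers, $r_j$, $p_j(\mu)$ and $s_j$ are multiples of $1/d_j$, and $t\le\max_j d_j$.

**The number of machines.** In any round, every $j\in U$ is still unfinished after $t-1$ copies, and the last copy adds at most 1. So the final values satisfy $s_j<2$.

Number the jobs $1,\dots,n$ in reverse order of finishing, breaking ties arbitrarily. Whenever $j\in U$, all of $1,\dots,j$ are in $U$, so $|U|\ge j$. By Lemma 2, every round therefore satisfies

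$$t\;\le\;2\,\mathrm{OPT}\sum_{j\in U}\frac{t\,p_j(\mu)}{|U|}\;\le\;2\,\mathrm{OPT}\sum_{j\in U}\frac{t\,p_j(\mu)}{j}.$$

The numerator $t\,p_j(\mu)$ is the increase of $s_j$ in that round. Summing over all rounds, the number of machines is at most

$$2\,\mathrm{OPT}\sum_{j=1}^n\frac{s_j}{j}\;<\;4H_n\cdot\mathrm{OPT}.\qquad∎$$

## 3. Remarks

**Tightness.** As observed in [1], CMS contains set cover. Make each element both a block type and a job of demand 1, served only by that type. Make each set a configuration. Schedules then correspond to covers of the same size. For every fixed $\varepsilon>0$, approximating set cover on $n$ elements within $(1-\varepsilon)\ln n$ is NP-hard [11]. So Theorem 1 is optimal up to a constant factor unless P = NP.

**Why the cap matters.** Take $n$ jobs of demand 1 and block types $1,\dots,n,1',\dots,n'$. Job $j$ has value 1 for types $j$ and $j'$, and value 0 for the others. Configuration $\sigma_j$ consists of $2n$ blocks of type $j$. One further configuration is $\tau=\{1',\dots,n'\}$, so $\mathrm{OPT}=1$. Without the cap, a greedy rule prefers the $\sigma_j$ to $\tau$ and uses $n$ machines.

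The linear program in the arXiv version of [1] has the same preference. Its unique optimum takes $1/(2n)$ of each $\sigma_j$ and gives job $j$ one whole block of type $j$. Covering those blocks takes $n$ machines, while $cnk=4n^3$. So Algorithm 1, as written in that version, does not achieve the stated ratio on this instance. I make no claim about the proceedings version. Theorem 1 shows that the stated ratio is achievable in any case.

## Appendix. The two special cases

Nothing here is needed for Theorem 1. For fixed $|C|$, Theorem 2 of [1] gives a schedule with at most $\min\{(2+\varepsilon)\mathrm{OPT}+|C|,\ (3+\varepsilon)\mathrm{OPT}\}$ machines. For fixed $|C|$ and $c$, Theorem 3 of [1] gives a polynomial-time approximation scheme. We strengthen both.

In this appendix put $w_j(i)=\min\{1,f_j(i)/d_j\}$, and let $a_{\sigma i}$ be the number of blocks of type $i$ in $\sigma$. Let $y_\sigma$ count the machines with configuration $\sigma$, and let $x_{ij}$ count the blocks of type $i$ given to job $j$. As in [1], CMS asks to minimize $\sum_\sigma y_\sigma$ over the nonnegative integer solutions of

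$$\sum_j x_{ij}\le\sum_\sigma a_{\sigma i}y_\sigma\quad\text{for all } i,\qquad \sum_i w_j(i)x_{ij}\ge1\quad\text{for all } j.\tag{$*$}$$

Such counts give a compact schedule in polynomial time. Each block position of $\sigma$ gives a row of $y_\sigma$ blocks, one per machine. Concatenate the rows of type $i$ and give the jobs consecutive intervals of lengths $x_{ij}$, with any surplus going to the last job. There are at most $nk$ cuts in all, so there are at most $nk+|C|$ distinct machines.

### A. A fixed number of configurations

The following is a flow version of the rounding in [12, 13].

**Lemma 3.** *From a nonnegative rational solution $(x,y)$ of $(*)$, one can compute an integer solution $(X,\lceil 2y\rceil)$ in polynomial time.*

*Proof.* Build a network with an arc of capacity $\sum_\sigma a_{\sigma i}\lceil 2y_\sigma\rceil$ from the source to each type $i$. For each job $j$, order the types $i_1,\dots,i_k$ so that $v_h=w_j(i_h)$ is nonincreasing, and put $v_{k+1}=0$. Add a path $(j,1)\to\dots\to(j,k)\to\text{sink}$, and an arc from $i_h$ to $(j,h)$ for each $h$. These arcs have unlimited capacity.

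Sending $2x_{ij}$ from each type $i$ into the path of each job $j$ gives a feasible flow. The arc leaving $(j,h)$ carries $F_h=2\sum_{l\le h}x_{i_lj}$. Impose the lower bound $\lfloor F_h\rfloor$ on that arc.

A feasible flow problem with integer bounds has an integer solution, computable in polynomial time. In such a solution, let $X_{ij}$ be the flow from $i$ into the path of $j$. The capacities give the first constraint of $(*)$. Summation by parts gives the second:

$$\sum_i w_j(i)X_{ij}\ \ge\ \sum_{h=1}^k(v_h-v_{h+1})(F_h-1)\ =\ 2\sum_i w_j(i)x_{ij}-v_1\ \ge\ 1.\qquad∎$$

**Theorem 4.** *For fixed $|C|$, one can find a schedule with at most $\min\{2\,\mathrm{OPT}+|C|,\ 3\,\mathrm{OPT}\}$ machines in polynomial time.*

*Proof.* For each $D\subseteq C$, solve the linear relaxation of $(*)$ with $y_\sigma=0$ outside $D$. If it is feasible, apply Lemma 3 to an optimal solution. Return the best result. When $D$ is the set of configurations used by an optimal schedule, the cost is at most $2\,\mathrm{OPT}+|D|$, and $|D|\le\min\{|C|,\mathrm{OPT}\}$. ∎

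One external result improves this further. Mixed-integer linear programs with a fixed number of integer variables can be solved in polynomial time [14, §5]. Solve $(*)$ with only $y$ required to be integral, and apply Lemma 3. This uses at most $2\,\mathrm{OPT}$ machines, matching the hardness threshold of 2 shown in [1].

### B. A fixed number of configurations of fixed size

**Theorem 5.** *For fixed $|C|$ and $c$, and any $0<\varepsilon\le1$, one can find a $(1+\varepsilon)$-approximation in time polynomial in the input length and $1/\varepsilon$.*

*Proof.* Discard the types that occur in no configuration, so that $k\le c|C|$ is bounded. Theorem 4 gives a number $M$ with $\mathrm{OPT}\le M\le3\,\mathrm{OPT}$. Put

$$K=nk+|C|,\qquad q=\lceil\varepsilon M/(3K)\rceil,\qquad N=\lceil 6K/\varepsilon\rceil.$$

Let $(*_q)$ be the system $(*)$ with the right side 1 replaced by $1/q$. Multiplying a solution of $(*_q)$ by $q$ gives a solution of $(*)$.

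Take an optimal integer solution of $(*)$. Round each $x_{ij}$ up to a multiple of $q$, adding one machine for each extra block. Then round each $y_\sigma$ up to a multiple of $q$. In total this adds at most $(q-1)K\le\varepsilon\,\mathrm{OPT}$ machines. Dividing by $q$ gives an integer solution of $(*_q)$ of cost at most $(1+\varepsilon)\mathrm{OPT}/q\le N$.

It therefore suffices to solve $(*_q)$ exactly. We use a dynamic program like the pseudo-polynomial one in [1]. Let $Q=\{0,\dots,cN\}^k$, $R_0=\{0\}$, and

$$R_j=\Big\{u+v\in Q:\ u\in R_{j-1},\ v\in Q,\ \sum_i w_j(i)v_i\ge 1/q\Big\}.$$

Thus $R_j$ consists of the block totals in $Q$ that can be divided to satisfy jobs $1,\dots,j$ in $(*_q)$. Among all $y\in\{0,\dots,N\}^C$, choose a cheapest one whose supply vector $(\sum_\sigma a_{\sigma i}y_\sigma)_i$ dominates a member of $R_n$. Recover $x$ by backtracking, and output $(qx,qy)$. Since $k$ and $|C|$ are bounded and $N=O(n/\varepsilon)$, this takes polynomial time. ∎
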